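\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\PP}{\mathbb P}\newcommand{\RR}{\mathbb R}\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}\newcommand{\cO}{\mathcal O}\newcommand{\cF}{\mathcal F}
\newcommand{\ord}{\mathrm{ord}}\newcommand{\vol}{\operatorname{vol}}
\newcommand{\lin}{\mathrm{lin}}

\title[A sharp partial $C^0$ estimate]{A sharp partial $C^0$ estimate and valuations on homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a partial $C^0$ estimate on every rational homogeneous space, with no curvature assumption: the Bergman function of any ample line bundle is at least $e^{-D}$, where $D$ is the Ding functional. The constant is optimal. For a prime divisor $F$ over the space, it follows that the asymptotic vanishing along $F$ is determined by sections of degree one, up to the error $\beta(F)$. This applies to the maximal geodesic ray of $F$ and to all moments of the vanishing order. On $\PP^n$ we deduce that every non-linear divisorial valuation has $\beta\geq 1/2$. We also show that K-semistability agrees with GIT semistability for arbitrary boundaries of degree at most $(n+1)/n$. Both bounds are sharp.
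\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
The invariants that govern K\"ahler--Einstein metrics are asymptotic. The $\alpha$-invariant, the $\delta$-invariant \cite{FO18,BJ20} and Zhang's invariants $\delta^{(p)}$ \cite{Zha20} all involve sections of $mL$ for arbitrarily large $m$. A basic problem is to decide how much of this information is visible at one fixed level.

The analytic form of the problem is Tian's partial $C^0$ estimate \cite{Tia90}, which asks for a lower bound on the Bergman function at a fixed level. Such bounds were obtained by Donaldson--Sun \cite{DS14}, Sz\'ekelyhidi \cite{Sze16} and Liu--Sz\'ekelyhidi \cite{LS22}, among others. They assume a bound on the Ricci curvature, and in general neither the level nor the constant is explicit.

In this article we solve a version of the problem on rational homogeneous spaces. The curvature bound is replaced by the value of the Ding functional, the level is one, and the constant is optimal.

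Throughout, $X=G/P$ is a rational homogeneous space of dimension $n$, with $G$ complex semisimple and simply connected. We fix a maximal compact subgroup $K\subset G$. Metrics on line bundles are written additively. Thus a section $g$ has squared length $|g|^2e^{-\chi}$ in the metric $\chi$, and a metric $\psi$ on $-K_X$ defines a volume form $e^{-\psi}$.

Let $\psi_0$ be the $K$-invariant metric on $-K_X$ with $\int_Xe^{-\psi_0}=1$. For a bounded plurisubharmonic (psh) metric $\psi$ put
$$
E(\psi):=\frac1{(n+1)(-K_X)^n}\sum_{i=0}^n\int_X(\psi-\psi_0)(dd^c\psi)^i\wedge(dd^c\psi_0)^{n-i}
$$
and
$$
D(\psi):=-E(\psi)-\log\int_Xe^{-\psi}.
$$
These are the Monge--Amp\`ere energy and the Ding functional.

\subsection{Valuative invariants}
For a prime divisor $F$ over $X$ and an ample line bundle $L$ we use the notation of \cite{Zha20}. So $A_X(F)$ is the log discrepancy, $\tau(L,F)$ is the pseudo-effective threshold, and
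$$
S^{(p)}(L,F):=\frac1{\vol(L)}\int_0^{\tau(L,F)}px^{p-1}\vol(L-xF)\,dx,\qquad p\geq1.
$$
We write $S=S^{(1)}$. It is the limit of
$$
S_m(L,F):=\frac1{m\,h^0(X,mL)}\max_{\{s_i\}}\sum_i\ord_F(s_i).
$$
The maximum is taken over bases of $H^0(X,mL)$, and it is attained by the bases compatible with the filtration of $F$ \cite{FO18,BJ20}. Following Fujita \cite{Fuj19} and Li \cite{Li17}, put
$$
\beta(F):=A_X(F)-S(-K_X,F).
$$
The K-semistability of $X$ says that $\beta(F)\geq0$. We shall see that the size of $\beta(F)$ controls how far $F$ is from being determined in degree one.

\subsection{Main results}

\begin{theorem}\label{thm:main}
Let $L$ be an ample line bundle on $X=G/P$ with a psh metric $\chi$, possibly singular. Let $\psi$ be a bounded psh metric on $-K_X$. For every $x\in X$ with $\chi(x)>-\infty$ there is $g\in H^0(X,L)$ such that
$$
|g|^2e^{-\chi}(x)=1\quad\text{and}\quad\int_X|g|^2e^{-\chi-\psi}\leq e^{-E(\psi)}.
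$$
For each fixed $x$ and each fixed continuous $\chi$, the right hand side cannot be replaced by $ce^{-E(\psi)}$ with a constant $c<1$.
\end{theorem}

The same statement for the trivial line bundle is the sharp Moser--Trudinger inequality $D\geq0$. The Ohsawa--Takegoshi theorem gives a similar bound with the value $(\psi-\psi_0)(x)$ in place of $E(\psi)$. That value can be arbitrarily negative while $E(\psi)$ and $D(\psi)$ stay bounded.

Dividing by $\int_Xe^{-\psi}$ gives the following.

\begin{corollary}[Partial $C^0$ estimate]\label{cor:C0}
Assume that $\chi$ is bounded. Let $\{g_j\}$ be a basis of $H^0(X,L)$ which is orthonormal for $\chi$ and the probability measure $e^{-\psi}/\int_Xe^{-\psi}$. Then
$$
\sum_j|g_j|^2e^{-\chi}\geq e^{-D(\psi)}\quad\text{everywhere on }X.
$$
\end{corollary}

If $\omega=dd^c\psi$ is K\"ahler with Ricci potential $h_\omega$, this measure is a multiple of $e^{h_\omega}\omega^n$.

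The valuative counterpart of Theorem \ref{thm:main} reads as follows.

\begin{theorem}\label{thm:val}
Let $F$ be a prime divisor over $X=G/P$, and let $u$ be a divisorial valuation or the trivial one. Let $L$ be ample and let $\Gamma\sim_\QQ L$ be an effective $\QQ$-divisor. Then there is a nonzero $g\in H^0(X,L)$ with
$$
\ord_F(g)-u(g)\geq\ord_F(\Gamma)-u(\Gamma)-\beta(F).
$$
In particular some section of $L$ vanishes along $F$ to order at least $\tau(L,F)-\beta(F)$.
\end{theorem}

The error term does not depend on $L$. It is attained on $\PP^n$, $n\geq2$, for every $L=\cO(k)$. Indeed, if $F$ is an irreducible hypersurface of degree $k+1$, then $\tau(L,F)=\beta(F)=k/(k+1)$, while no nonzero section of $L$ vanishes along $F$.

Next let $\cF_1$ be the filtration of $\bigoplus_mH^0(X,mL)$ generated by the filtration of $F$ on $H^0(X,L)$. It comes from a test configuration of exponent one. Let $\varphi^F_t$ and $\varphi^{\cF_1}_t$ be the maximal geodesic rays of $F$ and of $\cF_1$; see Section \ref{sec:rays}.

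\begin{theorem}\label{thm:rays}
For every prime divisor $F$ over $X=G/P$ and every ample $L$ one has
$$
0\leq\varphi_t^F-\varphi_t^{\cF_1}\leq\beta(F)\,t\qquad\text{for all }t\geq0.
$$
Consequently, for every $p\geq1$,
$$
0\leq S^{(p)}(L,F)^{1/p}-S^{(p)}(L,\cF_1)^{1/p}\leq\beta(F).
$$
\end{theorem}

Applying this to $kL$ shows that the approximation of level $k$ has error at most $\beta(F)/k$, uniformly in $p$. Convergence without a rate, on arbitrary polarized manifolds, is proved in \cite[Section 6]{Zha20}.

On projective space the data of degree one is itself a valuation. Given $F$ over $\PP^n$, choose coordinates $x_0,\dots,x_n$ compatible with $F$. Let $v_\lin$ be the monomial valuation with weights $\ord_F(x_i)$. We call $F$ \emph{linear} if $\ord_F=v_\lin$; in that case $\beta(F)=0$.

\begin{theorem}\label{thm:gap}
Let $F$ be a prime divisor over $\PP^n$, $n\geq2$.
\begin{enumerate}
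\item Every nonzero form $f$ satisfies
$$0\leq\ord_F(f)-v_\lin(f)\leq\beta(F)\deg f.$$
\item Suppose that $F$ is not linear, and let $d\geq2$ be the least degree in which $\ord_F$ and $v_\lin$ differ. Then $\beta(F)\geq1-\frac1d$. In particular $\beta(F)\geq\frac12$.
\end{enumerate}
The upper bound in (1) is attained by irreducible quadrics, and the bound in (2) by irreducible hypersurfaces of degree $d$.
\end{theorem}

We call an effective $\QQ$-divisor $\Delta$ on $\PP^n$ GIT (semi/poly)stable if the equation of an integral multiple of $\Delta$ is (semi/poly)stable for $\mathrm{SL}_{n+1}$.

\begin{theorem}\label{thm:GIT}
Let $\Delta\neq0$ be an effective $\QQ$-divisor on $\PP^n$, $n\geq2$.
\begin{enumerate}
\item If $\deg\Delta\leq\frac{n+1}n$, then $(\PP^n,\Delta)$ is a K-semistable log Fano pair if and only if $\Delta$ is GIT semistable.
\item If $\deg\Delta<\frac{n+1}n$, the same holds for polystability and for stability.
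\end{enumerate}
The bound $\frac{n+1}n$ is optimal in every dimension.
\end{theorem}

For $\Delta=cD$ with $c$ smaller than a non-explicit constant, this equivalence is due to Gallardo--Martinez-Garcia--Spotti \cite{GMS21} and Ascher--DeVleming--Liu \cite{ADL24}. The latter paper finds the optimal constant for plane curves. For hyperplane arrangements no degree bound is needed, by Fujita \cite{Fuj21}. Theorem \ref{thm:GIT} allows any number of components, of any degrees and with any singularities.

The proof of Theorem \ref{thm:main} follows the strategy by which Berndtsson--Lempert \cite{BL16} proved the optimal Ohsawa--Takegoshi theorem: a bounded convex function on a half-line is non-increasing. The new point is the deformation to which we apply it. Because every point $x\in G/P$ attracts a dense open set under some one-parameter subgroup, any volume form $e^{-\psi}$ of Bergman type can be concentrated at $x$ along a ray on which the quantized energy is \emph{constant}.

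Berman \cite{Ber10} earlier used positivity of direct images to prove sharp inequalities for determinants of $L^2$ metrics on homogeneous manifolds. On the algebraic side, lifting sections from a point with the help of barycenters of Okounkov bodies also appears in \cite{OAI26}.

Homogeneity is essential to our argument, and we have not been able to remove it. In particular we do not settle the K-stability of all smooth Fano complete intersections \cite{CDG26,XZ26}, which was our original aim. That problem involves boundaries on $\PP^n$ of much larger degree than Theorem \ref{thm:GIT} allows.

\medskip
\textbf{Organization.}
Section \ref{sec:prelim} collects what we need on Bergman metrics. Theorem \ref{thm:main} is proved in Section \ref{sec:C0} and Theorem \ref{thm:val} in Section \ref{sec:val}. Section \ref{sec:Pn} treats projective space. Theorem \ref{thm:rays} is proved in Section \ref{sec:rays}.

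\section{Bergman metrics and convexity}\label{sec:prelim}

We use the following case of Berndtsson's theorem on direct images \cite[Theorem 1.2]{Bern09}.

\begin{theorem}[Berndtsson]\label{thm:B}
Let $\chi$ be a smooth psh metric on a line bundle $L$. Let $\psi_t$, $t\in\RR$, be metrics on $-K_X$ such that $(y,\zeta)\mapsto\psi_{\mathrm{Re}\,\zeta}(y)$ is smooth and psh on $X\times\CC$. Equip $H^0(X,L)$ with the norms
$$
\|g\|_t^2:=\int_X|g|^2e^{-\chi-\psi_t}.
$$
Then for every nonzero linear functional on $H^0(X,L)$, the logarithm of its dual norm is convex in $t$. In particular $-\log\int_Xe^{-\psi_t}$ is convex.
\end{theorem}

Here $H^0(X,L)$ is viewed as the adjoint space $H^0(X,K_X+(L-K_X))$. The last assertion is the case $L=\cO_X$.

Put $V_m:=H^0(X,-mK_X)$ and $d_m:=\dim V_m$. Give $V_m$ the $K$-invariant inner product $\int_X|s|^2e^{-(m+1)\psi_0}$, and let $e=(e_i)$ be an orthonormal basis. For any basis $s=(s_i)$ of $V_m$, write $s_i=\sum_jc_{ij}e_j$ and set
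$$
\psi_s:=\frac1m\log\Big(\frac1{d_m}\sum_i|s_i|^2\Big),\qquad
E_m(s):=\frac1{md_m}\log|\det(c_{ij})|^2.
$$
Both are unchanged when $s$ is multiplied by a unitary matrix, and $E_m(s)$ does not depend on the choice of $e$. Since $K$ acts transitively on $X$, the function $\sum_i|e_i|^2e^{-m\psi_0}$ is constant. Integration shows that it equals $d_m$, so $\psi_e=\psi_0$.

The next lemma is the well-known fact that a balanced metric minimizes the quantized Ding functional; compare \cite{BBGZ13}.

\begin{lemma}\label{lem:MT}
Every basis $s$ of $V_m$ satisfies $\int_Xe^{-\psi_s}\leq e^{-E_m(s)}$.
\end{lemma}

\begin{proof}
After unitary changes of $s$ and $e$ we may assume that $s_i=e^{b_i/2}e_i$ with $b_i\in\RR$. Let $\psi_t$ be the metric of the basis $(e^{b_it/2}e_i)$. By Theorem \ref{thm:B}, the function $\Phi(t):=-\log\int_Xe^{-\psi_t}$ is convex. Moreover $\Phi(0)=0$ and
$$
\Phi'(0)=\frac1{md_m}\sum_ib_i\int_X|e_i|^2e^{-(m+1)\psi_0}=E_m(s).
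$$
Hence $\Phi(1)\geq E_m(s)$.
\end{proof}

Homogeneity enters a second time through the following standard facts.

\begin{lemma}\label{lem:cell}
For every $x\in X$ there is a one-parameter subgroup $\lambda:\CC^*\to G$ with $\lambda(S^1)\subset K$ and with the following properties.
\begin{enumerate}
\item The point $x$ is the origin of a $\lambda$-invariant Zariski open set $U\cong\CC^n$, on which $\lambda$ acts diagonally with positive weights.
\item For each $m$ there is an orthonormal basis $(e_i)$ of $V_m$ with
$$\lambda(z)^*e_i=z^{a_i}e_i,\qquad a_1\leq\dots\leq a_{d_m},\qquad\sum_ia_i=0.$$
\end{enumerate}
\end{lemma}

\begin{proof}
The stabilizer of $x$ is a parabolic subgroup, and it contains the complexification $T$ of a maximal torus of $K$. Let $\mathfrak n^-$ be the nilradical of the opposite parabolic subalgebra. The map $\xi\mapsto\exp(\xi)x$ is a $T$-equivariant isomorphism from $\mathfrak n^-$ onto the big cell $U$. A cocharacter of $T$ which is positive on the roots of $\mathfrak n^-$ gives (1).

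The eigenspaces of $\lambda$ on $V_m$ are orthogonal because $\lambda(S^1)\subset K$. The weights sum to zero because $G$ has no nontrivial characters.
\end{proof}

\section{The partial \texorpdfstring{$C^0$}{C0} estimate}\label{sec:C0}

We first prove Theorem \ref{thm:main} at a finite level. This is also the form needed for valuations.

\begin{proposition}\label{prop:level}
Let $L$ be ample with a psh metric $\chi$, and let $s$ be a basis of $V_m$. For every $x$ with $\chi(x)>-\infty$ there is $g\in H^0(X,L)$ with
$$
|g|^2e^{-\chi}(x)=1\quad\text{and}\quad\int_X|g|^2e^{-\chi-\psi_s}\leq e^{-E_m(s)}.
$$
\end{proposition}

\begin{proof}
In Steps 1--3 we assume that $\chi$ is smooth.

\emph{Step 1: a ray of constant energy.}
Take $\lambda$, $U$ and $(e_i)$ from Lemma \ref{lem:cell}. After multiplying $s$ by a unitary matrix we may assume that it is triangular:
$$
s_i=\sum_{j\geq i}c_{ij}e_j .
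$$
For $t\in\RR$ consider the basis $s(t):=(e^{a_it/2}s_i)$ and put $\psi^t:=\psi_{s(t)}$. This family satisfies the hypothesis of Theorem \ref{thm:B}, and $\psi^0=\psi_s$.

Write $\lambda_t:=\lambda(e^{-t/2})$. As $t\to+\infty$,
$$
\lambda_t^*\big(e^{a_it/2}s_i\big)=\sum_{j\geq i}c_{ij}e^{-(a_j-a_i)t/2}e_j
\ \longrightarrow\ s_i^\infty:=\sum_{j\geq i,\ a_j=a_i}c_{ij}e_j .
$$
The matrix of $s^\infty$ is triangular, with the same diagonal as that of $s$. So $s^\infty$ is a basis and $E_m(s^\infty)=E_m(s)$.

The passage from anticanonical sections to volume forms commutes with automorphisms. Therefore
\begin{equation}\label{eq:conv}
\nu_t:=\lambda_t^*\big(e^{-\psi^t}\big)\longrightarrow\nu_\infty:=e^{-\psi_{s^\infty}}
\end{equation}
uniformly on $X$, and $\nu_\infty$ is a smooth positive volume form. By Lemma \ref{lem:MT},
\begin{equation}\label{eq:mass}
\nu_\infty(X)\leq e^{-E_m(s)}.
\end{equation}

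\emph{Step 2: the Bergman function decreases along the ray.}
For $g\in H^0(X,L)$ put
\begin{equation}\label{eq:norm}
\|g\|_t^2:=\int_X|g|^2e^{-\chi-\psi^t}=\int_X\big(|g|^2e^{-\chi}\big)\circ\lambda_t\;\nu_t,
\end{equation}
and let
$$
B(t):=\max_{g\neq0}\frac{|g|^2e^{-\chi}(x)}{\|g\|^2_t}.
$$
This is the squared dual norm of evaluation at $x$. It is positive because ample line bundles on $X$ are globally generated. By Theorem \ref{thm:B}, $\log B$ is convex.

We claim that $B$ is bounded above for $t\geq0$. Trivialize $L$ on $U$, and let $Q\subset U$ be the closed unit polydisc. For $t\geq0$ we have $\lambda_t(Q)\subset Q$, so $e^{-\chi}\circ\lambda_t$ is bounded below on $Q$, uniformly in $t$. By \eqref{eq:conv} the same is true of the density of $\nu_t$. The sub-mean value inequality for the holomorphic function $g\circ\lambda_t$ then gives
$$
\|g\|_t^2\geq c\int_Q|g\circ\lambda_t|^2\,d\mathrm{Leb}\geq c'|g(x)|^2,
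$$
with $c'>0$ independent of $g$ and of $t\geq0$. This proves the claim.

A convex function which is bounded above on $[0,\infty)$ is non-increasing there. Hence $B(0)\geq B(t)$ for all $t\geq0$.

\emph{Step 3: the limit.}
Fix a section $g$ with $|g|^2e^{-\chi}(x)=1$. For each $y\in U$ we have $\lambda_t(y)\to x$, and $X\setminus U$ has measure zero. By \eqref{eq:conv}, \eqref{eq:norm} and dominated convergence, $\|g\|_t^2\to\nu_\infty(X)$. With Step 2 and \eqref{eq:mass} this yields
$$
B(0)\geq\frac1{\nu_\infty(X)}\geq e^{E_m(s)}.
$$
A suitably normalized section attaining the maximum in $B(0)$ has the required properties.

\emph{Step 4: singular metrics.}
Since $L$ is ample, any psh metric $\chi$ is the limit of a decreasing sequence of smooth psh metrics $\chi_j$ \cite{BK07}. Let $g_j$ be the section obtained for $\chi_j$. As $\chi_j\leq\chi_1$, the sequence $g_j$ is bounded in $H^0(X,L)$. After passing to a subsequence it converges to some $g$. We have $|g|^2e^{-\chi}(x)=1$ because $\chi_j(x)\to\chi(x)>-\infty$. The integral bound passes to the limit by Fatou's lemma.
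\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose first that $\psi$ is smooth and strictly psh. Let $s^{(m)}$ be a basis of $V_m$ which is orthonormal for $\int_X|\cdot|^2e^{-m\psi-\psi_0}$. By the asymptotics of the Bergman kernel, $\psi_{s^{(m)}}\to\psi$ uniformly. Moreover $E_m(s^{(m)})\to E(\psi)$; see \cite{Don05} or \cite[Theorem A]{BB10}. The sections given by Proposition \ref{prop:level} therefore form a bounded sequence, and any limit point has the required properties.

A bounded psh metric $\psi$ is a decreasing limit of smooth strictly psh metrics $\psi_j$, and $E(\psi_j)\geq E(\psi)$. We pass to the limit as in Step 4 above.

It remains to prove optimality. Fix $x$ and a continuous $\chi$, and run Step 1 with $s=e$. Then $\lambda_t^*\psi^t=\psi_0$, so $\nu_t=e^{-\psi_0}$ for all $t$. The map $\gamma\mapsto E(\gamma^*\psi_0)$ is a homomorphism $G\to\RR$ by the cocycle property of the energy. It vanishes since $G$ is semisimple, and so $E(\psi^t)=0$.

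Let $Q_r\subset U$ be the polydisc of radius $r$. On it $\chi\circ\lambda_t\to\chi(x)$ uniformly. Both $Q_r$ and $e^{-\psi_0}$ are invariant under $\lambda(S^1)$. As the weights are positive, the average of a holomorphic function over any orbit of $\lambda(S^1)$ is its value at $x$. So \eqref{eq:norm} gives
$$
\|g\|_t^2\geq(1-o(1))\,|g|^2e^{-\chi}(x)\int_{Q_r}e^{-\psi_0}\qquad(t\to\infty),
$$
uniformly in $g$. The last integral tends to $1$ as $r\to\infty$, which excludes any constant $c<1$.
\end{proof}

\section{Passing to valuations}\label{sec:val}

Let $F$ be a prime divisor over $X$ and let $L$ be ample. Fix a basis $g_1,\dots,g_r$ of $H^0(X,L)$ compatible with $F$, and put $w_j:=\ord_F(g_j)$. The following pointwise estimate is the source of all the remaining results.

\begin{proposition}\label{prop:point}
Let $0\neq f\in H^0(X,kL)$ and $\varepsilon>0$. There is $C>0$ such that
$$
\big(e^{t\,\ord_F(f)}|f|^2\big)^{1/k}\leq C\,e^{(\beta(F)+\varepsilon)t}\sum_je^{w_jt}|g_j|^2
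$$
on $X$, for all $t\geq0$.
\end{proposition}

\begin{proof}
Write $A:=A_X(F)$ and $\theta:=\ord_F(f)/k$. Choose $m$ so large that $S_m:=S_m(-K_X,F)$ satisfies $A-S_m\leq\beta(F)+\varepsilon$. Let $(s_i)$ be a basis of $V_m$ compatible with $F$, and put
$$
b_i:=\ord_F(s_i),\qquad s(t):=(e^{b_it/2}s_i).
$$
Then
\begin{equation}\label{eq:energy}
E_m(s(t))=E_m(s(0))+tS_m .
\end{equation}
Let $\chi:=\frac1k\log|f|^2$, a singular psh metric on $L$.

We claim that there is $c>0$ such that, for all $t\geq0$ and all $g=\sum_j\xi_je^{w_jt/2}g_j$,
\begin{equation}\label{eq:lower}
\int_X|g|^2e^{-\chi-\psi_{s(t)}}\geq c\,e^{(\theta-A)t}\sum_j|\xi_j|^2.
\end{equation}

Realize $F$ on a smooth birational model $\pi:Y\to X$. Near a general point of $F$ choose coordinates $(z_1,z')$ on a neighborhood of the closed unit polydisc, with $F=\{z_1=0\}$. We may assume that $\pi$ is injective there away from $F$. We may also assume that the Jacobian of $\pi$ is $z_1^{A-1}$ times a unit, and that $\pi^*f$ is $z_1^{k\theta}$ times a unit. Here sections are regarded as functions by means of local frames on $X$.

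We integrate only over the region
$$
z_1=e^{-t/2}\zeta,\qquad(\zeta,z')\in\Omega:=\{\tfrac12<|\zeta|<1\}\times\{\text{unit polydisc}\}.
$$
On this region $e^{b_it}|\pi^*s_i|^2$ is bounded independently of $t$. Taking the Jacobian into account, we get
$$
\pi^*\big(e^{-\chi-\psi_{s(t)}}\big)\geq c_1e^{(\theta-A)t}\,d\mathrm{Leb}(\zeta,z').
$$

Write $\pi^*g_j=z_1^{w_j}\big(\bar g_j(z')+O(z_1)\big)$. As $t\to\infty$, the functions $e^{w_jt/2}\pi^*g_j(e^{-t/2}\zeta,z')$ converge uniformly on $\Omega$ to $\zeta^{w_j}\bar g_j(z')$. These limits are linearly independent, because the basis $(g_j)$ is compatible with $F$. The functions are also linearly independent for each finite $t$. So their Gram matrices in $L^2(\Omega)$ are uniformly positive definite for $t\geq0$, and \eqref{eq:lower} follows.

Now let $x\in X$ be a point with $f(x)\neq0$. Apply Proposition \ref{prop:level} to $\chi$, $s(t)$ and $x$, and expand the resulting section $g$ as above. By \eqref{eq:energy} and \eqref{eq:lower},
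$$
\sum_j|\xi_j|^2\leq Ce^{(A-S_m-\theta)t},
$$
with $C$ independent of $x$ and $t$. By the Cauchy--Schwarz inequality,
$$
|f(x)|^{2/k}=|g(x)|^2\leq Ce^{(A-S_m-\theta)t}\sum_je^{w_jt}|g_j(x)|^2.
$$
This is the desired estimate. It is trivial at the zeros of $f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:val}]
Write $\Gamma=\frac1k\{f=0\}$ with $f\in H^0(X,kL)$. Write $u=a\cdot\ord_{F'}$, where $a\geq0$ and $F'$ is a prime divisor on a smooth model of $X$.

A small disc transversal to $F'$ at a general point gives a holomorphic arc $\gamma$ in $X$. Along it each of $f,g_1,\dots,g_r$ vanishes at the origin exactly to its order along $F'$. Fix a small $\rho>0$, evaluate Proposition \ref{prop:point} at $\gamma(\rho e^{-at/2})$, and compare the exponential rates as $t\to\infty$. This gives
$$
\ord_F(\Gamma)-u(\Gamma)\leq\beta(F)+\varepsilon+\max_j\big(w_j-u(g_j)\big).
$$
Letting $\varepsilon\to0$ shows that one of the $g_j$ has the required property.

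For the last assertion take $u$ trivial, and recall that $\tau(L,F)$ is the supremum of $\ord_F(\Gamma)$ over all $\Gamma$.
\end{proof}

\section{Projective space}\label{sec:Pn}

Let $X=\PP^n$ with $n\geq2$, and let $R=\bigoplus_mR_m$ be its homogeneous coordinate ring. For a valuation $u$ we abbreviate $S(u):=S(\cO(1),u)$.

Let $F$ be a prime divisor over $\PP^n$ and put $v:=\ord_F$. Choose coordinates $x_i$ compatible with $F$, with weights $w_i=v(x_i)$. These are non-negative integers, and the smallest one is zero. The valuation $v_\lin$ assigns to a form the least weight of a monomial occurring in it. It is either trivial or divisorial, and $v\geq v_\lin$ on forms. Moreover
\begin{equation}\label{eq:toric}
A_{\PP^n}(v_\lin)=\sum_iw_i=(n+1)S(v_\lin).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:gap}]
Suppose that $v=v_\lin$ on $R_k$ for some $k\geq1$, and let $f$ be a nonzero form of degree $d\geq1$. Apply Theorem \ref{thm:val} with $L=\cO(k)$, $u=v_\lin$ and $\Gamma=\frac kd\{f=0\}$. The left hand side vanishes for every $g$, so
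\begin{equation}\label{eq:k}
\frac kd\big(v(f)-v_\lin(f)\big)\leq\beta(F).
\end{equation}
We can always take $k=1$, which proves (1).

For (2), take $k=d-1$ and a form $f$ of degree $d$ with $v(f)>v_\lin(f)$. Both values are integers, so \eqref{eq:k} gives $\beta(F)\geq(d-1)/d$.

Finally let $F=\{f=0\}$ be an irreducible hypersurface of degree $d\geq2$. Then $v_\lin$ is trivial, $v(f)=1$ and $S(v)=\frac1{d(n+1)}$. So $\beta(F)=1-\frac1d$, which gives both equality cases.
\end{proof}

To reach the optimal bound in Theorem \ref{thm:GIT} we need a relative form of the barycenter inequality $S\geq\tau/(n+1)$. Put
$$
T:=\sup_f\frac{v(f)-v_\lin(f)}{\deg f},
$$
where $f$ runs through nonzero forms of positive degree. By Theorem \ref{thm:gap}, $0\leq T\leq\beta(F)$.

\begin{lemma}\label{lem:bary}
One has $S(v)-S(v_\lin)\geq T/(n+1)$.
\end{lemma}

\begin{proof}
Fix a form $f$ of degree $d$, and let $f_0$ be its part of least weight. For each $j\geq0$ choose monomials whose classes form a basis of $R_{m-jd}/f_0R_{m-(j+1)d}$, and multiply them by $f^j$. Call the resulting forms $h_i$.

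The parts of least weight of the $h_i$ form a basis of $R_m$. So $(h_i)$ is a basis of $R_m$ compatible with $v_\lin$. Since $v$ and $v_\lin$ agree on monomials,
$$
m\dim R_m\cdot\big(S_m(v)-S_m(v_\lin)\big)\geq\sum_i\big(v(h_i)-v_\lin(h_i)\big)
=\big(v(f)-v_\lin(f)\big)\sum_{j\geq1}\dim R_{m-jd}.
$$
The last sum is asymptotic to $m\dim R_m/(d(n+1))$. Let $m\to\infty$ and then take the supremum over $f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:GIT}]
Put $\ell:=\deg\Delta$, so that $\ell<n+1$. For a valuation $u$ set
$$
\beta_\Delta(u):=A_{\PP^n}(u)-u(\Delta)-(n+1-\ell)S(u).
$$
By the valuative criterion \cite{Fuj19,Li17,BX19}, the pair is K-semistable, respectively K-stable, if and only if $\beta_\Delta(\ord_F)\geq0$, respectively $>0$, for all $F$. Note that $\beta_\Delta\geq0$ already forces the pair to be klt.

For a monomial valuation $u$ with weights $w_i$ in some system of coordinates, \eqref{eq:toric} gives
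$$
\beta_\Delta(u)=\frac\ell{n+1}\sum_iw_i-u(\Delta).
$$
Up to a positive factor, this is the Hilbert--Mumford weight of $\Delta$ for the corresponding one-parameter subgroup. Hence K-(semi)stability implies GIT (semi)stability.

Conversely, let $v=\ord_F$ be arbitrary. We have $v(\Delta)-v_\lin(\Delta)\leq\ell T$. By Lemma \ref{lem:bary} and the inequality $T\leq\beta(F)$,
\begin{equation}\label{eq:compare}
\begin{aligned}
\beta_\Delta(v)-\beta_\Delta(v_\lin)
&=\beta(F)+\ell\big(S(v)-S(v_\lin)\big)-\big(v(\Delta)-v_\lin(\Delta)\big)\\
&\geq\beta(F)-\frac{n\ell}{n+1}T
\ \geq\ \Big(1-\frac{n\ell}{n+1}\Big)\beta(F).
\end{aligned}
\end{equation}
If $\Delta$ is GIT semistable, then $\beta_\Delta(v_\lin)\geq0$. This proves (1).

Now assume that $\ell<\frac{n+1}n$ and that $\Delta$ is GIT semistable. If $\beta_\Delta(\ord_F)=0$, then \eqref{eq:compare} gives $\beta(F)=0$. By Theorem \ref{thm:gap}, $F$ is then linear, and its Hilbert--Mumford weight is zero. This cannot happen when $\Delta$ is GIT stable, which proves the assertion about stability.

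For polystability we recall two facts \cite{LX14,Fuj19,LWX21}. A K-semistable pair is K-polystable if and only if every special test configuration with vanishing Futaki invariant has central fiber isomorphic to the pair. A nontrivial special test configuration is induced by a divisorial valuation, and its Futaki invariant is a positive multiple of $\beta_\Delta$.

By the previous paragraph, a special test configuration with vanishing Futaki invariant comes from a one-parameter subgroup of weight zero. Conversely, the limit of $\Delta$ under such a subgroup is GIT semistable. By (1) it defines a klt pair, so the test configuration is special. Thus $(\PP^n,\Delta)$ is K-polystable exactly when all these limits lie in the orbit of $\Delta$. This is the Hilbert--Mumford criterion for GIT polystability.

Finally, let $Q$ be a smooth quadric and $\Delta=\frac\ell2Q$. Then $\Delta$ is GIT polystable, but
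$$
\beta_\Delta(\ord_Q)=\frac12\Big(1-\frac{n\ell}{n+1}\Big)
$$
is negative as soon as $\ell>\frac{n+1}n$.
\end{proof}

\section{Maximal geodesic rays and higher moments}\label{sec:rays}

We return to $X=G/P$. Let $L$ be ample, put $R_m:=H^0(X,mL)$, and fix a smooth Hermitian metric $h$ on $L$ with positive curvature. A linearly bounded filtration $\cF$ of $R=\bigoplus_mR_m$ induces the maximal geodesic ray of Ross--Witt Nystr\"om \cite{RWN14}:
\begin{equation}\label{eq:ray}
\varphi_t^\cF=\Big(\sup\Big\{\tfrac1m\big(\log|f|^2_{h^m}+ta\big)\ \Big|\ m\geq1,\ a\in\RR,\ f\in\cF^aR_m,\ \sup_X|f|_{h^m}\leq1\Big\}\Big)^*.
\end{equation}
Here $*$ denotes upper semi-continuous regularization. Zhang \cite[Theorem 6.7]{Zha20} proved that
\begin{equation}\label{eq:Zhang}
S^{(p)}(L,\cF)^{1/p}=\frac{d_p(0,\varphi_t^\cF)}t\qquad\text{for }t>0,\ p\geq1.
\end{equation}
In this formula $S^{(p)}(L,\cF)$ is the $p$-th moment of the limit distribution of the normalized jumping numbers, and $d_p$ is the metric of Darvas \cite{Dar15}.

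By the Borel--Weil theorem each $R_m$ is an irreducible $G$-module, so $R$ is generated by $R_1$. Take $g_j$ and $w_j$ as in Section \ref{sec:val}. Then $\cF_1^aR_m$ is spanned by the monomials of degree $m$ in the $g_j$ whose total weight is at least $a$. This is the filtration of the test configuration obtained by degenerating $X\subset\PP(R_1^*)$ with the weights $w_j$.

By \cite[Theorem 9.2]{RWN14}, $\varphi^{\cF_1}_t$ is the Phong--Sturm ray of this test configuration. We use its description as an envelope \cite[Proposition 2.7]{Ber16}. Namely, it dominates every subgeodesic ray $u_t$ which satisfies
\begin{equation}\label{eq:envelope}
\limsup_{t\to0}u_t\leq0\quad\text{and}\quad u_t\leq\log\sum_je^{w_jt}|g_j|_h^2+O(1).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:rays}]
The filtration $\cF_1$ is contained in the filtration of $F$. So $\varphi_t^{\cF_1}\leq\varphi_t^F$ by \eqref{eq:ray}.

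For the upper bound, take $0\neq f\in R_m$ with $\sup_X|f|_{h^m}\leq1$, and let $\varepsilon>0$. Then
$$
u_t:=\frac1m\big(\log|f|^2_{h^m}+t\,\ord_F(f)\big)-(\beta(F)+\varepsilon)t
$$
is a subgeodesic ray. It satisfies \eqref{eq:envelope} by Proposition \ref{prop:point}, and hence $u_t\leq\varphi_t^{\cF_1}$. Take the supremum over $f$, regularize, and let $\varepsilon\to0$. We obtain
$$
\varphi_t^F\leq\varphi_t^{\cF_1}+\beta(F)t.
$$

The weak geodesic joining two bounded potentials $u$ and $u'$ is Lipschitz in time, with constant $\sup_X|u-u'|$. So $d_p(u,u')\leq\sup_X|u-u'|$. By \eqref{eq:Zhang} at $t=1$ and the triangle inequality,
$$
S^{(p)}(L,F)^{1/p}-S^{(p)}(L,\cF_1)^{1/p}\leq d_p(\varphi_1^F,\varphi_1^{\cF_1})\leq\beta(F).
$$
The left hand side is non-negative because of the inclusion of filtrations.
\end{proof}

\begin{remark}
For $(X,L)=(\PP^n,\cO(1))$, the filtration $\cF_1$ is that of $v_\lin$. Let $\sigma$ be the uniform probability measure on the simplex $\{y\in\RR^{n+1}_{\geq0}\mid\sum_iy_i=1\}$. Theorem \ref{thm:rays} then says that
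$$
0\leq S^{(p)}(\cO(1),F)^{1/p}-\Big\|\sum_iw_iy_i\Big\|_{L^p(\sigma)}\leq\beta(F)\qquad\text{for all }p\geq1.
$$
So the $n+1$ vanishing orders of linear forms determine every moment of $F$, up to the error $\beta(F)$.
\end{remark}

\end{document}
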